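\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\ub}{\bar{u}}
\newcommand{\ep}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}

\title{Soliton tunnelling and trapping by dynamic mean flows\\
with general flux: a rigorous theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The passage of a solitary wave through a slowly varying mean flow is
studied for the equation $u_t+f(u)_x+u_{xxx}=0$ with an arbitrary
smooth flux $f$, convex or not. Outside the integrable cases, the
transmission and phase conditions for this interaction have rested on
formal modulation theory. Here they are proved for stable solitary
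waves. For a smooth mean flow of width $1/\ep$, the solution is
determined before wave breaking with an error $O(\ep)$ in the energy
norm, which resolves the shelf left behind the soliton. For rarefaction
waves, tunnelling is established for all time with the optimal error
$O(\ep^{1/2})$, uniformly in the initial distance of the soliton.
Trapping with vanishing amplitude is also established for all time.
The transmission law is $\mathrm{d}P+M\dd\ub=0$, where $P$ and $M$ are
the momentum and mass of the soliton. The commonly used conjugate
wavenumber rule is shown to agree with this law for all solitons if and
only if $f$ is a polynomial of degree at most three. For the quartic
flux, the rule predicts tunnelling for a range of solitons that are in
fact trapped.
\end{abstract}

\section{Introduction}

Solitary waves in fluids seldom travel on a uniform state. Internal
ocean waves, for example, propagate on tides and currents that are much
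broader than the waves themselves \cite{HM}. When the solitary wave, or
soliton, and the broad mean flow obey the same equation, the soliton
may tunnel through the mean flow and emerge with a new amplitude, or it
may be trapped. These scenarios were described by Whitham modulation
theory and observed experimentally in \cite{Maiden}. Van der Sande, El
and Hoefer \cite{SEH} extended the theory to nonconvex flux and
classified the interactions for the modified Korteweg--de Vries (mKdV)
equation. Their main results are a transmission condition, a phase
condition and a criterion for tunnelling. These are derived formally,
tested numerically for mKdV, and proposed for non-integrable equations
as well.

For a general equation, the invariant that governs transmission is
computed in \cite{Maiden,SEH} from the linear dispersion relation by
El's conjugate wavenumber method \cite{El}. Kamchatnov and Shaykin
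\cite{KS} applied this rule to the generalised KdV equation. An
alternative is to take the soliton limit of the wave action equation
\cite{GKE,BMR,GS}. Congy et al.\ \cite{Congy} compared the two for the
Serre--Green--Naghdi equations and found that the conjugate wavenumber
rule is only approximate there. All of this work concerns the
modulation equations, and does not estimate their distance from
solutions of the dispersive equation. Asymptotic expansions for a
soliton on a variable background go back to \cite{MO}, and the shelf
behind a slowly varying soliton to \cite{KN,Grimshaw}.

The rigorous results known to us are of two kinds. For integrable
equations with step-like data, inverse scattering is available; see
\cite{Ablowitz} for KdV and \cite{GM} for mKdV. Energy methods have
been used when the medium is prescribed externally. Dejak and Sigal
\cite{DS} and Holmer \cite{Holmer} treated a slowly varying potential.
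Mu\~noz \cite{Munoz} treated the nonlinearities $u^m$, $m=2,3,4$, with
a stationary coefficient varying on the scale $1/\ep$, and obtained an
$O(\ep^{1/2})$ description for all time.

In this paper, we prove the transmission and phase conditions for a
dynamic mean flow and an arbitrary flux. Theorem~\ref{thm:smooth}
covers every smooth transition between two constant states before it
breaks, including compressive flows and flows that cross inflection
points of $f$. It also determines the effect of the soliton on the mean
flow. Theorem~\ref{thm:RW} covers rarefaction waves (RWs) for all time,
including the regime in which the initial transition is much narrower
than its distance from the soliton, so that it acts as a step.
Theorem~\ref{thm:conj} gives the error of the conjugate wavenumber rule
exactly. The rule is thereby confirmed for mKdV and shown to fail for
every flux that is not a polynomial of degree at most three. We do not
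treat dispersive shock waves (DSWs) or kinks.

The proofs use the Lyapunov method of \cite{Weinstein,BSS} and, as in
\cite{MM,Munoz}, a corrector with a nonzero limit behind the soliton.
The favourable sign of an expansive gradient in energy estimates is
familiar from viscous conservation laws \cite{MN}. Two further points
are particular to the present problem. The shelf is an explicit
solution of the linearised mean flow equation, so it need not be cut
off. Also, a RW smoothed on the growing scale $t^{1/3}$ solves the
dispersive equation up to an error that is integrable in time.

The paper is organised as follows. Section~\ref{sec:hydro} collects
facts about solitons and an energy identity. In
Section~\ref{sec:mod}, we formulate the transmission and phase
conditions and state the main theorems. They are proved in
Section~\ref{sec:smooth} for smooth mean flows and in
Section~\ref{sec:RW} for RWs. Section~\ref{sec:conj} examines the
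conjugate wavenumber rule and the cubic and quartic fluxes. We conclude
in Section~\ref{sec:concl}.

\section{Dispersive hydrodynamics with general flux}
\label{sec:hydro}

We consider
\begin{equation}\label{gkdv}
u_t+f(u)_x+u_{xxx}=0,\qquad f\in C^\infty(\mathbb{R}).
\end{equation}
The opposite sign of dispersion is included by the change $x\to-x$,
$f\to-f$. Thus $f=u^3$ and $f=-u^3$ give the focusing and defocusing
mKdV equations. We write $\|\cdot\|$ for the $H^1(\mathbb{R})$ norm,
$\|\cdot\|_p$ for the $L^p$ norm and $\langle\cdot,\cdot\rangle$ for
the $L^2$ product. The letters $C$ and $\gamma$ denote positive
constants. A smooth function of $y$ and of parameters is called
\emph{localised} if it and each of its derivatives are
$O(e^{-\gamma|y|})$, locally uniformly in the parameters.

\subsection{Solitary wave solutions}

For a constant background $b$, define the smooth functions
\[
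N(b,s)=f(b+s)-f(b)-f'(b)s,\qquad G(b,s)=\int_0^sN(b,s_1)\dd s_1,\qquad
\Gamma(b,s)=\frac{2G(b,s)}{s^2}.
\]
Let the amplitude $a\ne0$, of either sign, satisfy
$\Gamma(b,\lambda a)<\Gamma(b,a)$ for $0\le\lambda<1$ and
$\Gamma_s(b,a)\ne0$. Put $\kappa=\Gamma(b,a)^{1/2}>0$ and
$c=f'(b)+\kappa^2$. Then \eqref{gkdv} has the soliton solution
$u=b+Q(x-ct)$, where $Q(y)$ is even, $Q(0)=a$, and
\begin{equation}\label{profile}
Q_{yy}=\kappa^2Q-N(b,Q),\qquad Q_y^2=Q^2\big(\kappa^2-\Gamma(b,Q)\big).
\end{equation}
Such pairs $(b,a)$ form an open set on which $(b,c)$ are local
coordinates, and $Q$ is localised. The mass, momentum and action of the
soliton are
\[
M=\int Q\dd y,\qquad P=\frac12\int Q^2\dd y,\qquad
S=\int\Big(\tfrac12Q_y^2+\tfrac12\kappa^2Q^2-G(b,Q)\Big)\dd y
=\int Q_y^2\dd y .
\]
Integrating \eqref{profile} gives the first identity below. The other
two follow because $Q$ is a critical point of the action and
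$G_b=N-\frac12f''(b)s^2$:
\begin{equation}\label{ids}
\int N(b,Q)\dd y=\kappa^2M,\qquad S_c=P,\qquad S_b=-\kappa^2M .
\end{equation}

We call the soliton \emph{stable} if $P_c>0$. Two standard properties
of the operator $L=-\partial_y^2+c-f'(b+Q)$ will be used. First, its
kernel is spanned by $Q_y$. If $F$ is localised and orthogonal to
$Q_y$, then $LB=F$ has a localised solution $B$. Second, for a stable
soliton \cite{Weinstein,BSS},
\begin{equation}\label{coercive}
\langle Lw,w\rangle\ge\gamma\|w\|^2
-C\big(\langle w,Q\rangle^2+\langle w,Q_y\rangle^2\big),
\qquad w\in H^1,
\end{equation}
with constants that are uniform on compact sets of stable solitons.

\subsection{The initial value problem}

Let $\ub_0(X)$ be a smooth function equal to $u_\pm$ for $\pm X\ge1$,
and let $Q_-$ be a stable soliton on the background $u_-$. We place it
at $x_0=-\ell<-1/\ep$ and allow a smooth perturbation:
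\begin{equation}\label{data}
u(x,0)=U_0(x)+Q_-(x-x_0)+w_0(x),\qquad U_0(x)=\ub_0(\ep x),\qquad
w_0\in H^\infty,\quad\|w_0\|\le\eta .
\end{equation}
The \emph{mean flow} $U(x,t)$ is the classical solution of
\begin{equation}\label{hopf}
U_t+f(U)_x=0,\qquad U(x,0)=U_0(x).
\end{equation}

The classical energy method \cite{BS,Kato}, applied to $u-U_0$, gives a
unique local solution with $u-U_0\in H^\infty$. It continues as long as
$u$ and $u_x$ stay bounded. Integration by parts gives
(cf.~\cite{Kato})
\[
\frac{\mathrm{d}}{\mathrm{d}t}\int\Big(u_{xx}^2-\tfrac53f'(u)u_x^2\Big)\dd x
=\int\Big(\tfrac1{12}f''''(u)u_x^5+\tfrac53f'(u)f''(u)u_x^3\Big)\dd x .
\]
Since $\|u_x\|_\infty^2\le\|u_x\|_2\|u_{xx}\|_2$, Gronwall's inequality
shows that a bound on $\|u\|_\infty+\|u_x\|_2$ suffices for
continuation. The estimates below provide such a bound, so they also
prove existence on the stated time intervals.

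\subsection{Energy and momentum of a perturbation}

Let $R$ be a bounded approximate solution, smooth in $x$ and $C^1$ in
$t$, whose residual is written as
\begin{equation}\label{resid}
R_t+f(R)_x+R_{xxx}=-\nu(t)Y+\rho .
\end{equation}
Put $w=u-R$. For a bounded weight $\omega(x,t)$, define
\[
\cL=-\partial_x^2+\omega-f'(R),\qquad
\cE=\tfrac12\langle\cL w,w\rangle-\int G(R,w)\dd x,\qquad
\alpha=\|\omega_t\|_\infty+\|\omega_x\|_\infty+\|\omega_{xxx}\|_\infty .
\]

\begin{lemma}\label{lem:energy}
If $w,Y,\rho\in H^\infty$ and $\|w\|\le1$, then
\begin{equation}\label{energy}
\dot\cE=-\int(R_t+\omega R_x+\nu Y)N(R,w)\dd x
+\nu\langle w,\cL Y\rangle+O\big(\|\rho\|\,\|w\|+\alpha\|w\|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi=G(R,w)+\frac12f'(R)w^2$, so that $\Pi_w=f(R+w)-f(R)$ and
$\Pi_R=N$, where $N=N(R,w)$. With $H=-w_{xx}-\Pi_w$ we have
$w_t=H_x+\nu Y-\rho$ and $\cL w-N=H+\omega w$. Since
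$\langle H,H_x\rangle=0$,
\[
\dot\cE=\langle\omega w,H_x\rangle+\langle\cL w-N,\nu Y-\rho\rangle
+\int\big(\tfrac12\omega_tw^2-R_tN\big)\dd x .
\]
Integration by parts, using $\partial_x\Pi=\Pi_ww_x+NR_x$, gives
\[
\langle\omega w,H_x\rangle=\int\Big(\tfrac12\omega_{xxx}w^2
-\tfrac32\omega_xw_x^2+\omega_x(w\Pi_w-\Pi)-\omega R_xN\Big)\dd x .
\]
The two formulae imply \eqref{energy}.
\end{proof}

In our applications, $R$ depends on the soliton position $z(t)$, with
$\partial_zR=-Y$, and $\nu$ is the difference between $\dot z$ and a
bounded reference speed. Moreover, $\|Y\|_2\ge\gamma$,
$\|Y\|_{H^2}+\|\partial_zY\|_2\le C$ and $\|Y_t\|_2\le C(1+|\nu|)$.
Then $\partial_z\langle w,Y\rangle=\|Y\|_2^2+O(\|w\|)$. While $\|w\|$
is small, the implicit function theorem therefore continues $z$ from
its initial value as a $C^1$ function for which $\langle w,Y\rangle$ is
constant. Differentiating this condition gives
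$\nu\|Y\|_2^2=\langle H,Y_x\rangle+\langle\rho,Y\rangle-\langle w,Y_t\rangle$.
We always choose $z$ in this way, so that
\begin{equation}\label{modul}
\langle w,Y\rangle=\text{const},\qquad|\nu|\le C(\|w\|+\|\rho\|).
\end{equation}

Finally, let $V(x,t)$ be smooth and equal to $u_\pm$ for large $\pm x$.
Multiplying the equation for $u-V$ by $u-V$ and integrating gives
\begin{equation}\label{momentum}
\frac12\frac{\mathrm{d}}{\mathrm{d}t}\|u-V\|_2^2
=-\int V_xN(V,u-V)\dd x-\langle r+V_{xxx},u-V\rangle,
\qquad r=V_t+f(V)_x .
\end{equation}

\section{Soliton-mean flow interaction: transmission and phase conditions}
\label{sec:mod}

\subsection{Wave curve and soliton trajectory}

The soliton limit of the wave action equation is $P_t+(cP-S)_x=0$; see
\cite{GKE,BMR}. By \eqref{ids}, its simple waves over the mean flow
\eqref{hopf} satisfy
\begin{equation}\label{law}
\mathrm{d}P+M\dd b=0,\qquad\text{or equivalently}\qquad
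\frac{\mathrm{d}c}{\mathrm{d}b}=\frac{\kappa^2M_c}{P_c}.
\end{equation}
The two forms agree because $P_b=S_{bc}=-M-\kappa^2M_c$. We use
modulation theory only to motivate \eqref{law}.

The \emph{wave curve} is the maximal solution of \eqref{law} through
$Q_-$ within the set of stable solitons. It is parametrised by $b$ in
an open interval $I$ containing $u_-$. Along it we write $Q(y,b)$,
$c(b)$, $M(b)$ and so on. A prime on these quantities denotes the total
derivative in $b$, at fixed $y$. Subscripts $\pm$ denote values at
$u_\pm$. If $u_+\in I$, the \emph{transmission condition} states that
the outgoing soliton is $Q(\cdot,u_+)$.

The predicted trajectory $\zeta(t)$ and the background $\beta(t)$ at
the soliton are defined by
\begin{equation}\label{traj}
\dot\zeta=c(\beta),\qquad\beta(t)=U(\zeta(t),t),\qquad\zeta(0)=x_0,
\end{equation}
as long as $\beta\in I$. This equation can be integrated. Let
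$\varpi(b)=\partial P(b)/\partial P_-$ be the derivative of the
solution of \eqref{law} with respect to its initial momentum. The
variational equation is
$\varpi'=-(M_c/P_c)\varpi=-c'\varpi/\kappa^2$, with $\varpi_-=1$.
Label the characteristic through the soliton by $\xi$, so that
$\zeta=\xi+tf'(U_0(\xi))$ and $\beta=U_0(\xi)$. Then
\[
\kappa^2\frac{\mathrm{d}t}{\mathrm{d}\xi}
=1+t\frac{\mathrm{d}}{\mathrm{d}\xi}f'(U_0(\xi)).
\]
The right-hand side is positive before breaking, so $\xi$ increases.
Since $\kappa^2=c-f'$, it follows that
$\mathrm{d}(\varpi\kappa^2t)/\mathrm{d}\xi=\varpi$, and hence
\begin{equation}\label{label}
\varpi(\beta)\,\kappa^2(\beta)\,t=\int_{x_0}^{\xi}\varpi(U_0(s))\dd s .
\end{equation}
Once $\xi\ge1/\ep$, we obtain $\zeta=c_+t+x_+$ with the \emph{phase
condition}
\begin{equation}\label{phase}
x_+=x_0+\int_{x_0}^{\infty}\Big(1-\frac{\varpi(U_0(s))}{\varpi_+}\Big)\dd s
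=x_0\frac{\mathrm{d}P_-}{\mathrm{d}P_+}+O(1/\ep).
\end{equation}

\subsection{Validity of the conditions}

For a path $z(t)$, the error of the prediction is
\[
e(x,t)=u(x,t)-U(x,t)-Q\big(x-z(t),\beta(t)\big).
\]
The first theorem makes no assumption on the sign of $f''$ or on the
monotonicity of the mean flow.

\begin{theorem}\label{thm:smooth}
Fix $\ell_0>1$ and $T>0$, and let $\ell=\ell_0/\ep$. Suppose that $U$
is smooth and $\beta(t)\in I$ for $0\le t\le T/\ep$; these conditions
do not depend on $\ep$. There is a constant $C$ such that, for all
sufficiently small $\ep$ and $\eta$, the solution of \eqref{gkdv},
\eqref{data} exists on $[0,T/\ep]$ and satisfies
\begin{equation}\label{est1}
\big\|e+\mathbf{1}_{x<z}\,M'(U)U_x\big\|_2+\|e_x\|_2+\|e\|_\infty
+|\dot z-\dot\zeta|\le C(\eta+\ep)
\end{equation}
there, for some $C^1$ path with $z(0)=x_0$.
\end{theorem}

If $\eta\le\ep$, the amplitude is thus correct to $O(\ep)$, and the
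position to $O(1)$ over a distance of order $1/\ep$. The term
$-M'(U)U_x$ behind the soliton is the shelf. To first order, it
displaces the level $b$ of the mean flow by the distance $M'(b)$. Its
$L^2$ norm has exact order $\ep^{1/2}$ once the soliton has crossed
levels on which $M$ is not constant, so it dominates the error in
\eqref{est1}.

We call the mean flow a RW if $u_-\ne u_+$ and
\begin{equation}\label{RW}
f''(\ub_0)\ne0,\qquad f''(\ub_0)\,\ub_0'\ge0\qquad\text{on }\mathbb{R}.
\end{equation}
Then $U$ is monotone in $x$ and smooth for all $t\ge0$. The flux may
still have inflection points within the range of the soliton.

\begin{theorem}\label{thm:RW}
Assume \eqref{RW}, let $\ell\ge4/\ep$, and put
$\delta=\eta+\ep^{1/2}$. All constants and smallness conditions below
are independent of $\ell$.

\smallskip\noindent
\emph{(i) Tunnelling.} Suppose that $u_+\in I$. There are constants $C$
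and $T$ such that, for small $\delta$, the solution of \eqref{gkdv},
\eqref{data} is global and
\begin{equation}\label{est2}
\|e(\cdot,t)\|+|\dot z-\dot\zeta|\le C\delta
\end{equation}
for all $t\ge0$, for some continuous, piecewise $C^1$ path with
$z(0)=x_0$. For $t\ge T\ell$ we have $\beta=u_+$ and
$\zeta=c_+t+x_+$, with $x_+$ given by \eqref{phase}.

\smallskip\noindent
\emph{(ii) Trapping.} Suppose that $I$ has an endpoint $b_*$ in the
closed interval between $u_-$ and $u_+$, and that $\|Q(\cdot,b)\|\to0$
as $b\to b_*$. Then $\beta(t)\in I$ for all $t$, and $\beta(t)\to b_*$.
For every $d>0$ there are constants $C$ and $T$ such that, for small
$\delta$, the solution is global, \eqref{est2} holds for
$t\le T\ell$, and
\[
\|u(\cdot,t)-U(\cdot,t)\|\le d\qquad\text{for all }t\ge T\ell .
\]
\end{theorem}

The shelf shows that the power $\ep^{1/2}$ in \eqref{est2} cannot be
improved in general. When $\delta\to0$ and $\ep\ell\to\infty$, part (i)
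at $t=T\ell$ justifies the phase condition for a step,
$x_+\dd P_+=x_0\dd P_-$, with relative error $O(\delta+1/(\ep\ell))$.

\section{Soliton interaction with smooth mean flows}
\label{sec:smooth}

\subsection{The corrector and the shelf}

We first solve, along the wave curve, the equation
\begin{equation}\label{corr}
(LA)_y=g,\qquad g=c'(yQ)_y+2Q'_{yy}+\kappa^2Q' .
\end{equation}
By \eqref{ids}, $S'=c'P-\kappa^2M$. Therefore
\[
\langle g,Q\rangle=c'P-S'+\kappa^2P'=\kappa^2(M+P')=0,\qquad
\int g\dd y=\kappa^2M' .
\]
The transmission law is thus the solvability condition for
\eqref{corr}. Let $\Theta(y)$ be smooth, equal to $1$ for $y\le-1$ and
to $0$ for $y\ge1$. The function $F=-\int_y^\infty g+M'L\Theta$ is
localised, and $\langle F,Q_y\rangle=-\langle g,Q\rangle=0$. If $B$ is
a localised solution of $LB=F$, then
\begin{equation}\label{A}
A(y,b)=-M'(b)\Theta(y)+B(y,b)
\end{equation}
solves \eqref{corr}.

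\subsection{The approximate solution}

For later use, we allow the mean flow to be replaced by a smooth
approximation $V$, equal to $u_\pm$ for large $\pm x$. On a time
interval $[t_0,t_1]$ of length at most $K\ell$, we assume
\begin{equation}\label{H}
\begin{gathered}
\|V\|_\infty+\|V_x\|_1+\ell\|V_x\|_\infty+\ell\|U_x\|_\infty\le K,
\qquad\|V-U\|_\infty\le K\sigma,\\
\|V_{xx}\|_\infty+\|V_{xxx}\|_{H^2}+\|r\|_{H^2}\le K\sigma/\ell,
\end{gathered}
\end{equation}
where $r=V_t+f(V)_x$ and $1/\ell\le\sigma\le1$. It follows that
$\|V_x\|_2\le K\ell^{-1/2}$ and
$\|V_{xx}\|_2^2\le\|V_x\|_2\|V_{xxx}\|_2\le C$.

Suppose that $\beta(t)$ stays in a compact interval $J_0\subset I$.
Choose a compact interval $J\subset I$ that contains $J_0$ in its
interior. We extend $Q$, $A$ and $c$ to all $b$ by multiplying them by
a smooth cutoff that is supported in $I$ and equals $1$ on $J$. Given a
path $z(t)$, put $y=x-z(t)$ and
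\begin{equation}\label{R}
\begin{gathered}
R=V+Q(y,V)+V_xA(y,V),\qquad Y=Q_y(y,V)+V_xA_y(y,V),\\
b(t)=V(z(t),t),\qquad\nu=\dot z-c(b(t)).
\end{gathered}
\end{equation}
By \eqref{H},
\begin{equation}\label{bbeta}
|b-\beta|\le K\big(\sigma+|z-\zeta|/\ell\big).
\end{equation}

\begin{lemma}\label{lem:resid}
If $\sigma$ and $|z-\zeta|/\ell$ are sufficiently small, then $R$
satisfies \eqref{resid} with $\|\rho\|\le C\sigma/\ell$.
\end{lemma}

\begin{proof}
Write $\simeq$ for equality up to $O(\sigma/\ell)$ in $H^1$. By
\eqref{H}, the following factors are $\simeq0$, and remain so after
multiplication by a function bounded in $W^{1,\infty}$:
\begin{itemize}
\item $V_{xxx}$, $V_{xxxx}$, $r$ and $r_x$;
\item $V_xV_{xx}$, $V_{xx}^2$ and $V_x^3$;
\item $V_{xx}$ or $V_x^2$ times a localised function of $y$.
\end{itemize}
Evaluate $Q$, $A$ and their derivatives at $(y,V)$, and set
\[
\Phi=V+Q,\qquad\Sigma=f'(V)(V_{xx}A+V_x^2A')+f''(V)V_x^2A .
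\]
We substitute $V_t=-f'(V)V_x+r$, expand $f(R)$ about $\Phi$, and use
that $Q$ and $A_y$ are localised. This gives
\begin{align*}
R_t&\simeq-\dot zY-V_xf'(V)(1+Q')-\Sigma,\\
f(R)_x&\simeq f'(\Phi)Q_y+V_x\big[f'(\Phi)(1+Q')+(f'(\Phi)A)_y\big]+\Sigma,\\
R_{xxx}&\simeq Q_{yyy}+V_x\big[3Q'_{yy}+A_{yyy}\big].
\end{align*}
The term $\Sigma$, which is not localised, cancels in the sum. What
remains is
\begin{multline}\label{sum}
(c(V)-\dot z)Y+\big[Q_{yyy}+(f'(\Phi)-c(V))Q_y\big]\\
+V_x\big[-(LA)_y+3Q'_{yy}+(f'(\Phi)-f'(V))(1+Q')\big].
\end{multline}

Where $V\in J$, the first bracket vanishes by \eqref{profile}.
Differentiating \eqref{profile} along the wave curve gives
\[
(f'(\Phi)-f'(V))(1+Q')=-Q'_{yy}+c'Q+\kappa^2Q' .
\]
By \eqref{corr}, the second bracket therefore equals $-c'yQ_y$. Where
$V\notin J$, we have $|y|\ge\ell/C$ by \eqref{bbeta}. Both brackets are
localised, so this region contributes $O(e^{-\gamma\ell})$. Hence
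\eqref{sum} is $\simeq-\nu Y+(c(V)-c(b))Y-c'(V)V_xyQ_y$.

Finally, $\partial_x^2c(V)=O(\sigma/\ell)$. The function
$c(V)-c(b)-c'(V)V_xy$ and its $x$-derivative are therefore
$O((1+y^2)\sigma/\ell)$. So $(c(V)-c(b))Y\simeq c'(V)V_xyQ_y$, which
proves the lemma.
\end{proof}

\subsection{Stability of the approximate solution}

\begin{proposition}\label{prop}
Assume \eqref{H} and $\beta\in J_0$ on $[t_0,t_1]$. Suppose that
$\sigma\le\delta$ and that $\|u-R\|+|z-\zeta|/\ell\le\delta$ at
$t=t_0$. If $\delta$ is sufficiently small, then $z$ extends to a $C^1$
path on $[t_0,t_1]$ with
\[
\|u-R\|+|z-\zeta|/\ell+|b-\beta|+|\dot z-\dot\zeta|\le C\delta .
\]
The constant and the smallness condition depend only on $f$, the wave
curve, $J_0$, $J$ and $K$.
\end{proposition}

\begin{proof}
Put $w=u-R$ and choose $z$ as in \eqref{modul}. We work on the maximal
interval on which $\|w\|+|z-\zeta|/\ell$ is below a small fixed number.
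There $|\nu|\le C(\|w\|+\sigma/\ell)$. Let $Q_0=Q(y,b(t))$, and let $L$
be the operator associated with this soliton. Since
$|V-b|\le K|y|/\ell$, we have $Q(y,V)=Q_0+O(1/\ell)$ and
$Y=Q_{0y}+O(1/\ell)$ in $H^2$. Also
\begin{equation}\label{bdot}
\dot b=(\kappa^2(b)+\nu)V_x(z,t)+r(z,t)=O(1/\ell).
\end{equation}

\emph{Energy.} Take $\omega=f'(V)+\kappa^2(b)$, so that
$\alpha\le C/\ell$. The function $f'(V+Q(y,V))-f'(V)$ is localised in
$y$. Hence, uniformly in $x$,
\[
\omega-f'(R)=c(b)-f'(b+Q_0)+O(1/\ell).
\]
Thus $\cL=L+O(1/\ell)$ and $\|\cL Y\|_2\le C/\ell$. Since
$\omega-\dot z+\nu=f'(V)-f'(b)$, we also have, uniformly in $x$,
\[
R_t+\omega R_x+\nu Y=(f'(V)-f'(b))Y+O(1/\ell)=O(1/\ell).
\]
Lemmas~\ref{lem:energy} and \ref{lem:resid} now give
\begin{equation}\label{Edot}
|\dot\cE|\le C\ell^{-1}\big(\|w\|^2+\sigma^2\big).
\end{equation}

\emph{Momentum.} Let $m=\frac12\|u-V\|_2^2-P(b)$. Both $\|V_xA\|_2^2$
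and $\langle Q_0,V_xA\rangle$ are $O(1/\ell)$, so
\begin{equation}\label{m}
m=\langle w,Q_0\rangle+O\big(\ell^{-1}+\|w\|^2\big).
\end{equation}
With $s=V_xA+w$, we have $N(V,Q+s)-N(V,Q)=O(|Qs|+s^2)$. Freezing $V$
and $V_x$ at $x=z$ in the localised term $V_xN(V,Q)$ and using
\eqref{ids}, we find
\[
\int V_xN(V,u-V)\dd x=V_x(z,t)\,\kappa^2(b)M(b)
+O\big((\sigma+\|w\|)/\ell\big).
\]
By \eqref{law}, $\mathrm{d}P(b)/\mathrm{d}t=-M\dot b$. In view of
\eqref{momentum} and \eqref{bdot}, the leading terms in $\dot m$
cancel, and
\begin{equation}\label{mdot}
|\dot m|\le C\ell^{-1}(\|w\|+\sigma).
\end{equation}

\emph{Conclusion.} By \eqref{modul},
$\langle w,Q_{0y}\rangle=O(\delta)$. We combine \eqref{coercive} with
\eqref{m} and absorb the terms of order $\|w\|^3$ and $\|w\|^2/\ell$.
For a large constant $\Lambda$, this yields
\[
\|w\|^2+m^2+\delta^2\le C\mathcal{W},\qquad
\mathcal{W}=\cE+\Lambda(m^2+\delta^2).
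\]
By \eqref{Edot} and \eqref{mdot},
$\dot{\mathcal{W}}\le C\mathcal{W}/\ell$. Since
$\mathcal{W}(t_0)\le C\delta^2$ and $t_1-t_0\le K\ell$, we obtain
$\|w\|+|\nu|\le C\delta$. By \eqref{bbeta},
\[
|\dot z-\dot\zeta|\le|\nu|+C|b-\beta|\le C(\delta+|z-\zeta|/\ell),
\]
and Gronwall's inequality gives $|z-\zeta|\le C\delta\ell$. For small
$\delta$, these bounds improve the assumed one, so the maximal interval
is $[t_0,t_1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
The mean flow is a fixed smooth function of $(\ep x,\ep t)$, and its
gradient has compact support in $x$. So \eqref{H} holds with $V=U$,
$r=0$ and $\sigma=\ep$. Let $J_0$ be the range of $\beta$. At $t=0$,
the soliton is at least $(\ell_0-1)/\ep$ from the support of $U_x$, so
$\|u-R\|\le\eta+Ce^{-\gamma/\ep}$. Proposition~\ref{prop} gives
\[
\|e-U_xA(y,U)\|+|\dot z-\dot\zeta|\le C(\eta+\ep).
\]
The function $U_xA$ is $O(\ep)$ in $L^\infty$, and its $x$-derivative
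is $O(\ep)$ in $L^2$. Since $\xi$ increases, $U(x,t)\in J_0$ for all
$x\le\zeta(t)$. Hence $U\in J$ for all $x\le z(t)$, and the cutoff is
inactive there. By \eqref{A},
$\|U_xA+\mathbf{1}_{y<0}M'(U)U_x\|_2\le C\ep$. This proves
\eqref{est1}.
\end{proof}

\section{Soliton tunnelling and trapping in RWs}
\label{sec:RW}

Throughout this section we assume \eqref{RW} and $\ell\ge4/\ep$.

\subsection{Regularisation of the RW}

The corners of a RW sharpen as it expands, and $\|U_{xxx}\|$ need not
be integrable in time. We therefore smooth $U$ on the dispersive scale.
Let $\varphi\ge0$ be smooth, even and supported in $[-1,1]$, with unit
integral. Define
\[
\tau=t+1/\ep,\qquad h=\tau^{1/3},\qquad
\varphi_h(x)=h^{-1}\varphi(x/h),\qquad V=U*\varphi_h .
\]
Then $V$ takes values between $u_-$ and $u_+$, and $f''(V)V_x\ge0$.
Moreover,
\begin{equation}\label{supp}
V=u_\pm\qquad\text{for}\quad\pm\big(x-f'(u_\pm)t\big)\ge1/\ep+h .
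\end{equation}
The residual will be measured by
$\theta(t)=\min(\tau^{-7/6},\ep\tau^{-5/6})+\tau^{-3/2}$. Bounding the
minimum by the geometric mean, and splitting the integral at
$\tau=\ep^{-3}$, we find
\begin{equation}\label{theta}
\theta\le2\ep^{1/2}/\tau,\qquad\int_0^\infty\theta\dd t\le C\ep^{1/2}.
\end{equation}

\begin{lemma}\label{lem:V}
For all $t\ge0$, with $r=V_t+f(V)_x$,
\begin{gather*}
\|U_x\|_\infty+\|V_x\|_\infty\le C/\tau,\qquad
\|V_{xx}\|_\infty\le C\ep^{1/2}/\tau,\\
\|V-U\|\le C\ep^{1/2},\qquad
\|V_{xxx}\|_{H^2}+\|r\|_{H^2}\le C\theta .
\end{gather*}
\end{lemma}

\begin{proof}
Let $p(X)=f''(\ub_0)\ub_0'\ge0$, which is comparable to $|\ub_0'|$, and
put $j=1+\ep tp$. On the characteristic $x=X/\ep+tf'(\ub_0(X))$,
\[
U_x=\frac{\ep\ub_0'}{j},\qquad
U_{xx}=\ep^2\Big(\frac{\ub_0''}{j^2}-\frac{\ep t\,\ub_0'p'}{j^3}\Big),
\qquad\mathrm{d}x=\frac{j}{\ep}\dd X .
\]
A nonnegative function $F$ on $\mathbb{R}$ satisfies
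$F'^2\le2\|F''\|_\infty F$. Applying this to $p$ and to $|\ub_0'|$
gives $|U_{xx}|\le C\ep^2p^{1/2}j^{-2}$. Since $p/j\le C/(\ep\tau)$ and
$\|U_x\|_1=|u_+-u_-|$, we obtain
\[
\|U_x\|_\infty\le C\tau^{-1},\quad\|U_x\|_2\le C\tau^{-1/2},\quad
\|U_{xx}\|_\infty\le C\ep^{3/2}\tau^{-1/2},\quad
\|U_{xx}\|_2\le C\ep\tau^{-1/2}.
\]
The same bounds hold for $V$. In addition $V_{xx}=U_x*\varphi_h'$, so
\[
\|V_{xx}\|_\infty\le C\min(\ep^{3/2}\tau^{-1/2},\tau^{-4/3})
\le C\ep^{3/5}/\tau ,
\]
by the geometric mean with weights $2/5$ and $3/5$.

Put $n=\min(\tau^{-1/2},\ep\tau^{-1/6})$. Then $h^{-2}n\le\theta$,
$hn\le\ep^{1/2}$, and
\begin{equation}\label{shift}
\|U_x(\cdot-s)-U_x\|_2\le Cn\qquad\text{for }|s|\le h .
\end{equation}
Consequently, $\|U_x*k\|_2\le Cn\|k\|_1$ for every kernel $k$ with zero
integral and support in $[-h,h]$. Taking $k=\varphi_h''$ and its first
two derivatives proves the bound on $V_{xxx}$. The difference $V-U$ has
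the form $U_x*k$ with $k$ odd and $\|k\|_1\le Ch$. Together with
$\|V_x-U_x\|_2\le C\tau^{-1/2}$, this proves the bound on $V-U$.

It remains to estimate $r$. With $\psi_h=(x/h)\varphi_h$, equation
\eqref{hopf} gives
\[
r=-\dot h\,U_x*\psi_h+r_1,\qquad
r_1(x)=\int\varphi_h(x-x_1)\big[f'(V(x))-f'(U(x_1))\big]U_x(x_1)\dd x_1 .
\]
Since $\dot h=h^{-2}/3$ and $\psi_h$ is odd, the first term is
$O(\theta)$ in $H^2$. The bracket in $r_1$ is $O(h/\tau)=O(h^{-2})$. By
\eqref{shift}, replacing $U_x(x_1)$ by $U_x(x)$ changes $r_1$ by
$O(h^{-2}n)$ in $L^2$. The result of this replacement is
$U_x[f'(V)-f'(U)*\varphi_h]$. In the Taylor expansion of $f'(U(x_1))$
about $V(x)$, the linear term averages to zero. This expression is
therefore $O(h^{-4}|U_x|)$, and its $L^2$ norm is $O(\tau^{-3/2})$.

Finally, differentiation under the integral bounds $|\partial_xr_1|$
and $|\partial_x^2r_1|$ by $C/\tau$ times the average of $|U_x|$ over
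$[x-h,x+h]$. Their $L^2$ norms are thus $O(\tau^{-3/2})$.
\end{proof}

\subsection{Evolution before and after the interaction}

Let $Q_*$ be a stable soliton with parameters $c_*$, $\kappa_*$ on the
background $u_*$, and now put $R=V+Q_*(x-z(t))$. We consider three
situations, each on a time interval that starts at $t_a$.
\begin{itemize}
\item[(a)] \emph{Approach:} $u_*=u_-$, $t_a=0$, $z(0)=-\ell$, and the
interval is $[0,\ell/(8\kappa_*^2)]$.
\item[(b)] \emph{Departure:} $u_*=u_+$, $t_a\le K\ell$,
$z(t_a)\ge f'(u_+)t_a+\ell$, and the interval is $[t_a,\infty)$.
\item[(c)] \emph{No soliton:} $R=V$, and the interval is $[t_a,\infty)$
for any $t_a\ge0$.
\end{itemize}

\begin{lemma}\label{lem:sep}
Suppose that $\ep^{1/2}\le\delta$ and $\|u-R\|\le\delta$ at $t=t_a$,
with $\delta$ sufficiently small. Then $\|u-R\|\le C\delta$ on the
whole interval. In cases (a) and (b), this holds for a $C^1$ path with
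$|\dot z-c_*|\le C\delta$. In case (c), neither $C$ nor the smallness
condition depends on $t_a$.
\end{lemma}

\begin{proof}
Consider (a) and (b). Put $w=u-R$, $Y=Q_{*y}$ and $\nu=\dot z-c_*$, and
choose $z$ as in \eqref{modul}. We work on the maximal interval on
which $\|w\|$ is below a small fixed number and
$|\nu|\le\kappa_*^2/2$. In case (b), take $\omega=c_*$. In case (a),
take
\[
\omega=c_*+\big(f'(u_+)-f'(u_-)\big)\,
\chi\Big(\frac{x-f'(u_-)t}{\ell}\Big),
\]
where $\chi$ is smooth and nondecreasing, equal to $0$ on
$(-\infty,-\frac12]$ and to $1$ on $[-\frac13,\infty)$.

Recall that $1/\ep\le\ell/4$, that $h\le(\ell+t)^{1/3}$, and that
$\ell$ is large. In case (a), $z-f'(u_-)t\le-3\ell/4$, and \eqref{supp}
shows that $V=u_-$ wherever $\chi\ne1$. In case (b),
$z-f'(u_+)t\ge\ell+\frac12\kappa_*^2(t-t_a)$. In both cases, therefore,
\[
\omega-f'(V)\ge\kappa_*^2,\qquad\int\alpha\dd t\le C,\qquad
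V=u_*\ \text{ and }\ \omega=c_*\ \text{ for }|x-z|\le\gamma(\ell+t).
\]
Every term that couples $Q_*$ to $V-u_*$ or $\omega-c_*$ is then
exponentially small in $\ell+t$, and so is $O(\theta)$. With
Lemma~\ref{lem:V}, this gives $\|\rho\|+\|\cL Y\|_2\le C\theta$ and
\[
R_t+\omega R_x+\nu Y=(\omega-f'(V))V_x+O(\theta),\qquad
\cL\ge L_*-C\theta ,
\]
where $L_*$ is the operator associated with $Q_*$.

On the support of $V_x$, both $R$ and $R+w$ are close to $V$. There
$N(R,w)$ has the sign of $f''(V)$, so $V_xN(R,w)\ge0$. Let
$\cD=\int V_xN(R,w)\dd x\ge0$. Lemma~\ref{lem:energy} gives
\begin{equation}\label{dissip}
\dot\cE+\kappa_*^2\cD\le C\big(\theta\|w\|+\alpha\|w\|^2\big).
\end{equation}
Let $\Omega(t)$ be the supremum of $\|w\|$ over $[t_a,t]$. Integrating
and using \eqref{theta}, we obtain
\begin{equation}\label{integr}
\cE(t)+\kappa_*^2\int_{t_a}^t\cD
\le C\Big(\delta^2+\delta\,\Omega(t)+\int_{t_a}^t\alpha\,\Omega^2\Big).
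\end{equation}
Since $|\cE|\le C\Omega^2$, it follows that
$\int_{t_a}^t\cD\le C(\delta^2+\Omega^2)$.

The momentum identity \eqref{momentum} now reads
\[
\frac{\mathrm{d}}{\mathrm{d}t}
\Big(\langle w,Q_*\rangle+\tfrac12\|w\|_2^2\Big)=-\cD+O(\theta).
\]
Hence $|\langle w,Q_*\rangle|\le C(\delta+\Omega^2)$, while
$|\langle w,Y\rangle|\le C\delta$ by \eqref{modul}. Inserting these
bounds and \eqref{integr} into \eqref{coercive}, and absorbing the
small terms, we find
\[
\Omega(t)^2\le C\delta^2+C\int_{t_a}^t\alpha\,\Omega^2 .
\]
Gronwall's inequality gives $\Omega\le C\delta$, and then
$|\nu|\le C\delta$. For small $\delta$, this improves the assumed
bounds and proves (a) and (b).

In case (c), take $Y=0$ and $\omega=f'(u_+)+1$. Then $\cE$ is
comparable to $\|w\|^2$ for small $w$, and the argument for
\eqref{dissip} gives $\dot\cE\le C\theta\|w\|$. The claim follows from
\eqref{theta}.
\end{proof}

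\subsection{Tunnelling and trapping}

\begin{proof}[Proof of Theorem~\ref{thm:RW}]
Let $t_0=\ell/(8\kappa_-^2)$. For $t\le t_0$ we have $\beta=u_-$ and
$\dot\zeta=c_-$. Lemma~\ref{lem:sep}(a) and the bound
$\|V-U\|\le C\ep^{1/2}$ give \eqref{est2} on $[0,t_0]$.

Now fix $T$ with $T\ell>t_0$. Suppose that, on $[t_0,T\ell]$, $\beta$
lies in a compact interval $J_0\subset I$ that is independent of $\ep$
and $\ell$. On this time interval $\tau\ge\ell/C$. By
Lemma~\ref{lem:V} and \eqref{theta}, hypothesis \eqref{H} holds with
$\sigma=\ep^{1/2}$. The approximate solution \eqref{R} differs from
$V+Q(y,b(t))$ by $O(\ell^{-1/2})$ in $H^1$. Proposition~\ref{prop}
therefore applies with $\delta$ replaced by $C\delta$, and extends
\eqref{est2} to $[0,T\ell]$. It remains to choose $T$ and $J_0$, and to
treat $t\ge T\ell$.

\smallskip
(i) Let $J_0$ be the closed interval between $u_-$ and $u_+$. On it,
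$\kappa$ and $\varpi$ are bounded above and below by positive
constants. So \eqref{label} gives $t\le C(\xi+\ell)$, and we can fix
$T$ such that $\xi(T\ell)\ge2\ell$. For $t\ge T\ell$ we then have
$\beta=u_+$ and $\zeta=c_+t+x_+$. At $t=T\ell$ we have
$\zeta-f'(u_+)t\ge2\ell$, and $|z-\zeta|\le\ell$ if $\delta$ is small.
Lemma~\ref{lem:sep}(b), with $Q_*=Q(\cdot,u_+)$, proves \eqref{est2}
for all later times.

\smallskip
(ii) As $\xi$ increases, $\beta$ moves monotonically from $u_-$ towards
$b_*$. On this part of the wave curve, $Q$ is uniformly bounded, so
$|\kappa^2M|=|\int N(b,Q)\dd y|\le CP$. Since $\dot\beta=\kappa^2U_x$,
\[
\Big|\frac{\mathrm{d}}{\mathrm{d}t}P(\beta)\Big|
=|\kappa^2MU_x|\le\frac{C}{t}P(\beta),
\qquad\text{and so}\qquad
P(\beta(t))\ge P_-(t_0/t)^{C}\quad\text{for }t\ge t_0 .
\]
Because $P\to0$ at $b_*$, the trajectory is global and the required
$J_0$ exists for every $T$.

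Next, fix $b_1$ strictly between $u_-$ and $b_*$. Until $\beta$ passes
$b_1$, we have $\xi\le1/\ep\le\ell$, so \eqref{label} gives
$t\le C(b_1)\ell$. Thus $\beta(T\ell)\to b_*$ as $T\to\infty$,
uniformly in $\ep$ and $\ell$. By \eqref{est2}, at $t=T\ell$,
\[
\|u-V\|\le\|Q(\cdot,\beta(T\ell))\|+C(T)\,\delta .
\]
The right-hand side can be made arbitrarily small by choosing first $T$
large and then $\delta$ small. Lemma~\ref{lem:sep}(c), whose constants
do not depend on $T$, completes the proof.
\end{proof}

\section{Comparison with the conjugate wavenumber rule}
\label{sec:conj}

\subsection{General flux}

For \eqref{gkdv}, the conjugate wavenumber is $\kappa$ and the
conjugate frequency is $\tilde\omega_0=f'(b)\kappa+\kappa^3$. The rule
used in \cite{Maiden,SEH,KS} is
$\mathrm{d}\kappa/\mathrm{d}b=\partial_b\tilde\omega_0/(f'(b)-\partial_\kappa\tilde\omega_0)$,
that is,
\begin{equation}\label{conj}
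\frac{\mathrm{d}c}{\mathrm{d}b}=\frac13f''(b),\qquad\text{or}\qquad
\kappa^2+\frac23f'(b)=\text{const}.
\end{equation}
Its deviation from \eqref{law} can be expressed through
\[
D(b,c)=\int\Delta(b,Q)\dd y,\qquad
\Delta(b,s)=\frac{s^4}{6}\int_0^1\lambda(1-\lambda)^3f''''(b+\lambda s)\dd\lambda .
\]

\begin{theorem}\label{thm:conj}
Along every wave curve,
\begin{equation}\label{defect}
\frac{\mathrm{d}c}{\mathrm{d}b}=\frac13f''(b)-\frac{D_c}{P_c}.
\end{equation}
If $f''(b)\ne0$, the solitons of small amplitude $a$ on the background
$b$ are stable, and
\begin{equation}\label{small}
\frac{D_c}{P_c}=\frac{2}{75}f''''(b)\,a^2+O(a^3).
\end{equation}
The rule \eqref{conj} holds for all stable solitons if and only if $f$
is a polynomial of degree at most three.
\end{theorem}

\begin{proof}
Taylor's formula gives $\Delta=N-4G/s+\frac16f''(b)s^2$. By
\eqref{profile},
\[
W:=\int Q\big(\kappa^2-\Gamma(b,Q)\big)\dd y
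=2\int_0^a\sqrt{\kappa^2-\Gamma(b,s)}\dd s,\qquad
M=2\int_0^a\frac{\mathrm{d}s}{\sqrt{\kappa^2-\Gamma(b,s)}},
\]
so $W_c=M/2$. Using \eqref{ids} and $4G/s=2s\Gamma$, we get
$D=2W-\kappa^2M+\frac13f''P$. Hence
\begin{equation}\label{Dc}
D_c=-\kappa^2M_c+\tfrac13f''(b)P_c
\end{equation}
for every soliton, and \eqref{defect} follows from \eqref{law}.

For \eqref{small}, we may assume $f''(b)>0$ and $a>0$, after the change
$u\to-u$, $f(u)\to-f(-u)$ if necessary. By \eqref{profile},
\begin{equation}\label{quad}
\int\phi(Q)\dd y
=2\int_0^1\frac{\phi(as)\dd s}{s\sqrt{\Gamma(b,a)-\Gamma(b,as)}}
\end{equation}
for smooth $\phi$ with $\phi(0)=0$. The radicand is $a(1-s)$ times a
smooth function of $(a,s)$ that equals $\gamma_1=f''(b)/3$ at $a=0$.
Also $\Delta=f''''(b)s^4/120+O(s^5)$. The integrals of $s(1-s)^{-1/2}$
and $s^3(1-s)^{-1/2}$ over $(0,1)$ are $4/3$ and $32/35$. Therefore
\[
P=\frac{a^{3/2}}{\sqrt{\gamma_1}}\Big(\frac43+O(a)\Big),\qquad
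D=\frac{a^{7/2}}{\sqrt{\gamma_1}}\Big(\frac{8}{525}f''''(b)+O(a)\Big),
\]
with remainders that are smooth in $a$. Since
$\partial c/\partial a=\gamma_1+O(a)>0$, we have $P_c>0$, and
$D_c/P_c=D_a/P_a$ gives \eqref{small}.

If $f''''\equiv0$, then $D=0$ and \eqref{conj} holds. Conversely,
\eqref{conj} and \eqref{small} force $f''''=0$ wherever $f''\ne0$. The
same is true in the interior of the zero set of $f''$. These two sets
have dense union, so $f''''\equiv0$.
\end{proof}

\subsection{Cubic flux}

For the KdV, mKdV and Gardner equations,
$\Gamma=\gamma_1s+\gamma_2s^2$ with $\gamma_1=f''(b)/3$ and
$\gamma_2=f'''/12$. Integrating $(Q_y/Q)_y=-\frac12Q\Gamma_s(b,Q)$ over
$\mathbb{R}$ gives
\begin{equation}\label{cubic}
\gamma_1M+4\gamma_2P=4\kappa .
\end{equation}
By \eqref{Dc}, $\kappa^2M_c=\gamma_1P_c$. Differentiating \eqref{cubic}
in $c$ then yields
\[
P_c=\frac{2\kappa}{\gamma_1^2+4\gamma_2\kappa^2}
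=\frac{2\kappa}{\Gamma_s(b,a)^2}>0 .
\]
Every exponentially decaying soliton is therefore stable. From
\eqref{conj} we find $\varpi=\kappa/\kappa_-$. Differentiating
\eqref{cubic} along the wave curve gives $M'=-4/\kappa$, so the soliton
sets the mean flow back by the distance $4/\kappa$.

For $f=\pm u^3$, we have $\kappa^2+\frac23f'(b)=\pm2(b+a/2)^2$. The
transmission condition and the phase condition for a step become
\[
u_++\tfrac12a_+=u_-+\tfrac12a_-,\qquad x_+/x_0=\kappa_-/\kappa_+ .
\]
These are the conditions of \cite{SEH}. For a smoothed step,
Theorem~\ref{thm:RW} thus proves the cases of tunnelling through a RW
listed there, and the cases of trapping with vanishing amplitude. In
the remaining RW case, the soliton tends to an algebraic soliton. There
$\kappa^2$ vanishes linearly at the end of the wave curve, so
$\dot\beta=\kappa^2U_x$ keeps $\beta$ in $I$. Theorem~\ref{thm:smooth}
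then applies for every finite $T$.

\subsection{Quartic flux}

For the non-integrable flux $f=u^4$, Theorem~\ref{thm:RW} classifies
all bright solitons on a positive RW, and the outcome differs from
\eqref{conj}.

\begin{corollary}
Let $f=u^4$, $0<u_-<u_+$ and $a_->0$, and assume \eqref{RW}. There is a
finite $\kappa_{cr}$, depending only on $u_\pm$, such that
Theorem~\ref{thm:RW}(i) applies if $\kappa_->\kappa_{cr}$ and
Theorem~\ref{thm:RW}(ii) applies if $\kappa_-\le\kappa_{cr}$. Moreover,
\[
\kappa_{cr}^2>\tfrac83(u_+^3-u_-^3).
\]
Every soliton with $\frac83(u_+^3-u_-^3)<\kappa_-^2\le\kappa_{cr}^2$ is
therefore trapped, although \eqref{conj} predicts that it tunnels.
\end{corollary}

\begin{proof}
Here $\Gamma=\sum_{i=1}^3\gamma_is^i$ with
$(\gamma_1,\gamma_2,\gamma_3)=(4b^2,2b,\frac25)$, and
$D=\frac15\int Q^4\dd y$. For $b>0$, every $a>0$ gives a soliton, and
$\kappa$ increases with $a$ from $0$ to $\infty$. By \eqref{quad},
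\[
\int Q^k\dd y=2\int_0^1s^{k-1}
\Big(\sum_{i=1}^3\gamma_ia^{i-2k}(1-s^i)\Big)^{-1/2}\dd s .
\]
For $k\ge2$, this has positive derivative in $a$ and ranges from $0$ to
$\infty$. So $P_c>0$ and $D_c>0$. For $k=1$, keeping only the term
$i=2$ gives $0<M\le\pi/\sqrt{2b}$. Equation \eqref{defect} becomes
\begin{equation}\label{quartic}
\frac{\mathrm{d}}{\mathrm{d}b}\Big(\kappa^2+\frac83b^3\Big)
=-\frac{D_c}{P_c}<0 .
\end{equation}

In particular, $\kappa$ decreases along the wave curve. Either
$u_+\in I$, or $\kappa\to0$ at some $b_*\le u_+$. In the second case
$a\to0$, and $\|Q\|^2\le2(1+\kappa^2)P\to0$. So one of the two parts of
Theorem~\ref{thm:RW} always applies.

The set of $\kappa_-$ for which $u_+\in I$ is open. It contains all
large $\kappa_-$, because $P'=-M$ is bounded and $P_-\to\infty$ with
$\kappa_-$. Since wave curves cannot cross, this set is an interval
$(\kappa_{cr},\infty)$.

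Finally, let $\kappa_{cr}<\kappa_-\le\kappa_{cr}+1$. By
\eqref{quartic},
$\frac83(u_+^3-b^3)\le\kappa^2(b)\le(\kappa_{cr}+1)^2$. For
$u_-\le b\le\frac12(u_-+u_+)$, all these curves lie in one compact set
of solitons, on which $D_c/P_c\ge\gamma>0$. Integrating
\eqref{quartic} gives
$\kappa_-^2\ge\frac83(u_+^3-u_-^3)+\frac12\gamma(u_+-u_-)$. Letting
$\kappa_-\to\kappa_{cr}$ proves the strict inequality.
\end{proof}

\section{Conclusions and Outlook}
\label{sec:concl}

For the generalised KdV equation with any smooth flux, a stable soliton
on a slowly varying mean flow follows the law $\mathrm{d}P+M\dd b=0$.
The same law determines the phase shift of the soliton and the
displacement of the mean flow. For RWs, the description holds for all
time. The conjugate wavenumber rule is exact precisely for the Gardner
family, which contains the KdV and mKdV equations. For other fluxes,
its error is given by \eqref{defect} and is at most quadratic in the
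amplitude of a small soliton.

Several scenarios of \cite{SEH} are not covered. For a non-integrable
flux, interaction with a DSW would require control of the DSW itself,
so hydrodynamic reciprocity remains unproved there. The collision of a
soliton with a kink is not a slow process, and our initial step must be
wide compared with the soliton. The estimate \eqref{coercive} also
degenerates when a wave curve ends at an algebraic soliton, at a kink,
or at a point where $P_c=0$. Theorem~\ref{thm:smooth} applies on every
compact part of such a curve, and the subsequent evolution is an open
problem.

\end{document}
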